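\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}

\title{The universal Markov trace on the Funar algebra in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a commutative ring $k$ and elements $\alpha,\beta\in k$. We write $\sigma_i$ for the Artin generators of the braid group $B_n$, we abbreviate $\sigma_1,\sigma_2,\sigma_3$ to $x,y,z$, and we denote inverses by a bar. The Funar algebra \cite{F,BF}, in the presentation of Orevkov \cite{O}, is the quotient of $kB_n$ by
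\begin{equation}\label{cubic}
x^3-\alpha x^2+\beta x-1=0
\end{equation}
and
\begin{equation}\label{funar}
\begin{split}
y\bar xy={}&2\alpha-\beta^2-(x+y)-(\alpha^2-\beta)(\bar x+\bar y)+\beta(xy+yx)\\
&+\alpha(x\bar y+y\bar x+\bar xy+\bar yx)+(\alpha\beta-1)(\bar x\bar y+\bar y\bar x)-\alpha xyx\\
&-(\bar xyx+x\bar yx+xy\bar x)-\beta(\bar x\bar yx+x\bar y\bar x)+(\alpha-\beta^2)\bar x\bar y\bar x .
\end{split}
\end{equation}
A Markov trace with parameters $u,v$ on this tower is determined by its value at $1$. The universal one therefore takes its values in $k[u,v]/I$ for some ideal $I$, and the problem is to find $I$.

Funar and Bellingeri proposed to obtain the trace by checking a short list of identities on at most four strings. Their argument had a gap, found by Orevkov, and the algebras turned out to collapse for many parameters \cite{CM,M}. The main theorem of \cite{O} gives a correct description of $I$, as the sum of the images of two modules $J_4$ and $L$. These are the limits of increasing chains of submodules in free modules of ranks $315$ and $9$. Each step of a chain accounts for one more string, and termination is deduced from the noetherian property, without a bound. The algorithm was run on a computer for $\alpha=\beta=0$ over $\Z$, and for $\beta=0$ over $\Q$ and over some finite rings. It applies also when \eqref{funar} is replaced by two relations with arbitrary coefficients, but there the computation was judged to be out of reach.

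We show that the iteration can be dispensed with. First, \emph{every Markov trace on four strings extends to any number of strings}. This holds over every commutative ring, for all the systems of relations considered in \cite{O}, and even without the cubic relation. The number four cannot be lowered. Secondly, we solve the problem on four strings, and obtain a closed formula for $I$ (Theorem~\ref{main}). For the Funar algebra, with $\alpha$, $\beta$ and $k$ arbitrary, it says that $I$ is generated by seven explicit polynomials (Corollary~\ref{seven}). So the obstructions do lie on four strings, as expected in \cite{BF}, although the list given there is incomplete.

As applications, we recover by hand the ideal for $\alpha=\beta=0$, and we prove the descriptions of $I$ over $\F_p$ and $\Z/3^r\Z$ conjectured in \cite{O} for $\beta=0$ (Corollary~\ref{conj}). Only this last corollary uses computer results from \cite{O}.

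\section{Definitions and statement of results}

\subsection{The algebras}
Put $A=k[u,v]$, and let $H_n$ be the quotient of $AB_n$ by \eqref{cubic}. Let
\[
C=A[s]/(s^3-\alpha s^2+\beta s-1),
\]
a free $A$-module with basis $s,1,\bar s$. For $p\in C$ we put $p_i=p(\sigma_i)$, and $C_i=\{p_i\mid p\in C\}$. A product of submodules always means the span of the products.

Throughout, $J$ is a two-sided ideal of $H_3$ containing an element
\begin{equation}\label{rho}
\rho=y\bar xy-\sum p_1q_2r_1 ,
\end{equation}
where the sum runs over a fixed finite family of triples $p,q,r\in C$. For $3\le n\le\infty$ we put $K_n=H_n/H_nJH_n$. This covers the Funar algebra, and also the algebras with general coefficients of \cite[(5)]{O}.

For an algebra $H$ let $\Tr H=H/[H,H]$, where $[H,H]$ is the submodule spanned by the commutators. We denote equality in $\Tr H$ by $\sim$. Let $S^2C$ be the symmetric square of $C$, a free module of rank $6$ spanned by the products $p\odot q$. The following is \cite[Proposition 2.2]{MW}; a proof is included in Lemma~\ref{bases}.

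\begin{proposition}\label{tr3}
The map $p\odot q\mapsto p_1q_2$ embeds $S^2C$ into $\Tr H_3$, and $\Tr H_3$ is the direct sum of $S^2C$ and the free module generated by $y\bar xy\bar x$.
\end{proposition}

Hence $\Tr H_3=S^2C\oplus A\,\rho\bar x$. Let $\pr:H_3\to S^2C$ be the resulting projection, and put
\[
D=\pr(J),\qquad\text{so that}\qquad \Tr K_3=S^2C/D .
\]

\subsection{Markov traces}
Let $\tau:C\to A$ be the linear form with $\tau(1)=1$, $\tau(s)=u$, $\tau(\bar s)=v$, and put $\tau_j=\tau(s^j)$. For instance $\tau_2=\alpha u-\beta+v$. A \emph{Markov trace} on a quotient of $H_n$ is an $A$-linear map $t$ such that
\begin{equation}\label{markov}
t(ab)=t(ba)\ \text{ for all } a,b,\qquad t(a\,p_m)=\tau(p)\,t(a)\ \text{ for } a\in B_m,\ p\in C,\ 1\le m<n .
\end{equation}
Let $K_n\to M_n$ be the universal Markov trace on $K_n$. The module $M_n$ is generated by the image of $1$ (see Lemma~\ref{cosets}(a)), so $M_n=A/I_n$ for an ideal $I_n$. We have $I_3\subset I_4\subset\cdots$, and the union of these ideals is $I=I_\infty$.

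With the sum taken as in \eqref{rho}, put
\[
\Theta_+=\sum\tau(q)\,pr\in C,\qquad \Theta_-=s\Theta_+-\alpha u+\beta vs .
\]
Define $A$-linear maps $\Gamma_\pm:C\to C$ by
\begin{align*}
\Gamma_+(s)&=us^2, & \Gamma_+(1)&=\tau_2, & \Gamma_+(\bar s)&=\Theta_+,\\
\Gamma_-(s)&=\Theta_-, & \Gamma_-(1)&=\tau_{-2}, & \Gamma_-(\bar s)&=v\bar s^2,
\end{align*}
and three linear forms on $S^2C$ by
\[
\lambda_0(p\odot q)=\tau(p)\tau(q),\qquad
\lambda_{\pm1}(p\odot q)=\tau\bigl(s^{\pm2}\,\Gamma_\pm(p)\,\Gamma_\pm(q)\bigr).
\]

\subsection{Statement of the main result}

\begin{theorem}[Main Theorem]\label{main}
For all $k,\alpha,\beta$ and $J$ as above,
\[
I=I_4=\bigl(uv-\tau(\Theta_+\Theta_-)\bigr)+\lambda_{-1}(D)+\lambda_0(D)+\lambda_1(D).
\]
\end{theorem}

The first equality is a case of a statement in which no cubic relation appears. To formulate it, let $A$ be any commutative ring, $C$ any quotient of $A[s^{\pm1}]$, and $\tau:C\to A$ any linear form with $\tau(1)=1$. A \emph{Markov algebra on $n$ strings} is a quotient algebra $Q$ of $AB_n$ with a linear form $t:Q\to A$ such that:
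\begin{itemize}
\item[(M1)] $s\mapsto\sigma_i$ defines homomorphisms $C\to Q$, $p\mapsto p_i$, whose images satisfy $C_2C_1C_2\subset C_1C_2C_1$;
\item[(M2)] $t(1)=1$ and \eqref{markov} holds.
\end{itemize}
Condition (M1) is a braid analogue of the Yang--Baxter relation of Liu \cite{L}.

\begin{theorem}\label{ext}
Let $(Q,t)$ be a Markov algebra on $n\ge4$ strings. Then there exist a Markov algebra $(W,t')$ on $n+1$ strings and a trace-preserving homomorphism $Q\to W$ with $\sigma_i\mapsto\sigma_i$.
\end{theorem}

Both theorems are proved in \S3. We return to $A=k[u,v]$ and specialize to the Funar algebra. For a formula with integer coefficients, let ${}^*$ denote the substitution $\alpha\leftrightarrow\beta$, $u\leftrightarrow v$, $s\leftrightarrow\bar s$, $\sigma_i\leftrightarrow\sigma_i^{-1}$. Put $\Theta=-(um_++vm_-+m_0)$, where
\begin{align*}
m_+&=(\alpha^2-2\beta)s+3-\alpha\beta-\alpha\bar s,\\
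m_-&=(\beta^2-2\alpha)(s-\alpha)+(\beta^3-3\alpha\beta+3)\bar s,\\
m_0&=s+\beta^2-2\alpha+(\alpha^2-\beta)\bar s .
\end{align*}
Consider the quadratic form
\begin{multline*}
G(X,Y,Z)=(\alpha^2-2\beta)(X^2+YZ)+(4-\alpha\beta)(Y^2+XZ)\\
+(\beta^2-2\alpha)(XY+\beta Y^2-\alpha YZ+Z^2),
\end{multline*}
and let $G'$ be obtained from $G$ by exchanging $\alpha$ with $\beta$ and $X$ with $Y$.

\begin{corollary}\label{seven}
For the Funar algebra over any $k$, with any $\alpha$ and $\beta$, we have
$I=(g_0,g_1,g_1^*,g_2,g_2^*,g_3,g_3^*)$, where
\begin{align*}
g_0&=uv-\tau(\Theta\Theta^*), & g_2&=\tau\bigl(s^2\,G(us^2,\Theta,\tau_2)\bigr),\\
g_1&=G(u,v,1), & g_3&=\tau\bigl(s^2\,G'(us^2,\Theta,\tau_2)\bigr).
\end{align*}
\end{corollary}

The next statement involves the polynomials of \cite[Corollary 2.6]{O}. With $\gamma_1=\alpha^3+8$, $\gamma_2=2\alpha^3+1$ and $\gamma_3=3\alpha^3+8$, they are
\begin{align*}
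f_1&=\gamma_1\gamma_2\gamma_3,\qquad f_2=\gamma_1\gamma_3(u-\alpha),\qquad f_3=\gamma_3(6u^3-3\alpha^2u+\alpha^3+2),\\
f_4&=336u^4-792\alpha u^3+12(15\alpha^3+106)\alpha^2u^2+6(141\alpha^3+544)u\\
&\qquad-114\alpha^7-1405\alpha^4-3152\alpha,\\
f_5&=288v+336\alpha^2u^3+72(3\alpha^3+28)u^2-48(9\alpha^3+44)\alpha u-6\alpha^8+53\alpha^5+472\alpha^2 .
\end{align*}

\begin{corollary}\label{conj}
Consider the Funar algebra with $\beta=0$ over the polynomial ring $k=\kk[\alpha]$.

\smallskip\noindent
{\rm a)} If $\kk=\F_p$ for a prime $p\notin\{2,3,37\}$, then $I=(f_1,\dots,f_5)$.

\smallskip\noindent
{\rm b)} If $\kk=\Z/3^r\Z$ with $r\ge1$, then
$I=(f_1,\,f_2,\,f_3,\,2u^4+\alpha u^3-\alpha^2u^2+2u-\alpha,\,v+u^2)$,
and $A/I$ is a free $\kk$-module of rank $12$.
\end{corollary}

These statements were verified for $p\le397$ and $r\le6$, and conjectured in general, in \cite[Corollary 2.6(c),(f)]{O}. The two corollaries are proved in \S4.

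\begin{remark}
Three strings do not suffice. The equality $\Tr K_3=S^2C/D$ gives $I_3=\lambda_0(D)$. For the Funar algebra over $\Z$ with $\alpha=\beta=0$ this is $(4u^2+4v,\,4v^2+4u)$, which does not contain $g_0$ (see Example~\ref{zero}).
\end{remark}

\begin{remark}
If $J$ is generated as an ideal by $\rho_1,\dots,\rho_m$, then $D$ is spanned by the elements $\pr(\rho_ib)$, where $b$ runs over a basis of $H_3$, which has rank $24$. So for the two relations with indeterminate coefficients in \cite[(5)]{O}, Theorem~\ref{main} gives a list of at most $145$ generators of $I$. It is obtained by multiplications in $H_3$ and $C$, with no Gr\"obner basis computation.
\end{remark}

\section{Proof of Main Theorem}

Let $I'$ be the right hand side of the formula in Theorem~\ref{main}. We prove that $I'\subset I_4\subset I'$ and $I\subset I_4$.

The first two inclusions rest on a description of the Markov traces on $H_4$ with $t(1)=1$. They depend on five free parameters, all of which are fixed by the relations $J$. What remains of these relations is $I'$.

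For the last inclusion we do not compare different reductions of a word, as is done in \cite{F,BF,O}. We construct the algebra on $n+1$ strings directly, defining its trace form first and its multiplication afterwards. Since we divide by the radical of the form at each stage, an identity only has to hold under the trace. The two ambiguities (L1) and (J1) singled out in \cite{O} reappear in Lemmas~\ref{gamma} and~\ref{triple}, and each is needed only once. The use of radicals and conditional expectations is borrowed from the theory of Hecke algebras and subfactors; see \cite{W}.

\subsection{The cubic Hecke algebra on four strings}
Put
\[
U=C_1C_2C_1,\qquad w_+=y\bar xy,\qquad w_-=\bar yx\bar y,\qquad e=w_+\bar x,\qquad \ell=zyx^2yz .
\]
The braid $\ell$ commutes with $x$ and $y$. From $w_+x=y^2x\bar y$, $xw_+=\bar yxy^2$ and \eqref{cubic} we get
\begin{equation}\label{wx}
w_+x=w_-+\alpha\,\bar xyx-\beta\,x\bar y,\qquad xw_+=w_-+\alpha\,xy\bar x-\beta\,\bar yx .
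\end{equation}
We use the following results of Marin \cite[Theorems 1.2, 3.2 and 4.1]{M}. The modules $H_3\subset H_4$ are free of ranks $24$ and $648$, and
\begin{gather}
H_3=U+w_+C_1=U+C_1w_+,\label{H3}\\
H_4=H_3C_3H_3+H_3\,z\bar yz\,H_3+H_3\,zw_-z\,H_3+H_3\,\bar zw_+\bar z\,H_3 .\label{H4}
\end{gather}

For $w\in H_3$, let $w^\dagger$ be its image under the inner automorphism $x\leftrightarrow y$, and let $\sh w\in H_4$ be its image under $x\mapsto y$, $y\mapsto z$. Put
\[
w\circ w'=w^\dagger\,\sh w',\qquad d_\pm=w_\pm\circ w_\pm .
\]
Conjugation by the half twist of $B_4$ exchanges $w^\dagger$ and $\sh w$. This gives the first of the following relations, and the second is immediate:
\begin{equation}\label{circ}
w\circ w'\sim w'\circ w,\qquad (wx)\circ w'=w\circ(xw').
\end{equation}

\begin{lemma}\label{conjug}
In $\Tr H_4$ we have:

\smallskip\noindent
{\rm a)} $w_+z\sim\bar xyz^2$ and $w_-\bar z\sim x\bar y\bar z^2$;

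\smallskip\noindent
{\rm b)} $w_+\circ w_-\sim x\bar z$;

\smallskip\noindent
{\rm c)} $p_1q_2\ell^{\pm1}\sim(x^{\pm1}y^{\pm1}p_1y^{\pm1})\circ(x^{\pm1}y^{\pm1}q_1y^{\pm1})$ for $p,q\in C$.
\end{lemma}

\begin{proof}
Only braid relations are used, so in (a) and (c) it is enough to treat one sign.

a) $y\bar xyz\sim\bar x\,yzy=\bar x\,zyz\sim\bar xyz^2$.

b) $x\bar yx\,\bar zy\bar z\sim x\,\bar z\bar y\bar z\,xy=x\bar y\bar z\,\bar yxy=x\bar y\bar z\,xy\bar x\sim\bar zx$.

c) Since $q_2zy=zyq_3$, we have $p_1q_2\ell=z\,p_1yx^2\,q_3yz\sim(p_1yx^2)(q_3yz^2)=(yxp_2x)(yzq_2z)$.
\end{proof}

\begin{lemma}\label{bases}
{\rm a)} $H_4=H_3\sh(H_3)H_3+H_3\ell+H_3\ell^{-1}$.

\smallskip\noindent
{\rm b)} $\Tr H_3$ is free with basis $1,x,\bar x,xy,x\bar y,\bar x\bar y,e$.

\smallskip\noindent
{\rm c)} $\Tr H_4$ is free, and the following $24$ elements form a basis:
\begin{itemize}
\item[(i)] $1,x,\bar x,xy,x\bar y,\bar x\bar y,xz,x\bar z,\bar x\bar z$, and $xy^jz,\ xy^j\bar z,\ \bar xy^j\bar z$ with $j=\pm1$;
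\item[(ii)] $e,\ ez,\ e\bar z,\ w_+\bar z,\ w_-z$;
\item[(iii)] $d_+,\ d_-,\ e\ell,\ e\ell^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
a) By \eqref{cubic} and \eqref{wx}, $yx^2yx\equiv w_+x\equiv w_-$ modulo $U$. Hence $\ell x-zw_-z$ lies in $zUz=C_1zC_2zC_1\subset H_3\sh(H_3)H_3$. The mirror computation applies to $\ell^{-1}\bar x-\bar zw_+\bar z$. Now use \eqref{H4} and the fact that $\ell$ commutes with $H_3$.

b), c) We first show that the listed elements span. By \eqref{wx} and \eqref{H3},
\begin{equation}\label{H3bis}
H_3=U+Aw_++Aw_-+Ae .
\end{equation}
We have $p_1q_2r_1\sim(rp)_1q_2$, $p_1q_2\sim q_1p_2$, $w_+\sim\bar xy^2$ and $w_-\sim x\bar y^2$. This settles $\Tr H_3$.

Let $F\subset\Tr H_4$ be the span of (i) and (ii). Every word $x^iy^jz^l$ with exponents in $\{-1,0,1\}$ is conjugate to a word in (i) with the same nonzero exponents, up to order. Moreover $p_1q_2r_1z^l\sim(rp)_1q_2z^l$. So, by \eqref{H3bis} and Lemma~\ref{conjug}(a), $F$ contains the image of $H_3C_3H_3$. By \eqref{circ}, it contains $w\circ w'$ as soon as $w$ or $w'$ lies in $U$.

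The image of $H_3\sh(H_3)H_3$ is that of $H_3\circ H_3$. By \eqref{H3} and \eqref{circ} it is spanned modulo $F$ by
\[
w_+\circ w_+,\qquad w_+\circ(xw_+),\qquad (w_+x)\circ(xw_+).
\]
By \eqref{wx} these are congruent to $d_+$, $w_+\circ w_-$ and $d_-$, and the middle one is in $F$ by Lemma~\ref{conjug}(b). Finally, $b\mapsto b\ell^{\pm1}$ induces a map $\Tr H_3\to\Tr H_4$. By Lemma~\ref{conjug}(c) it sends each $p_1q_2$ into the image of $H_3\circ H_3$, so only $e\ell^{\pm1}$ has to be added. In view of (a), the $24$ elements span.

This argument is valid for the algebras defined by \eqref{cubic} over the polynomial ring $R=\Z[\alpha,\beta]$. They are free over $R$, and at $\alpha=\beta=0$ they become the group rings of the reflection groups $G_4$ and $G_{25}$, which have $7$ and $24$ conjugacy classes. By Tits' deformation theorem, $\Tr H_3$ and $\Tr H_4$ have dimensions $7$ and $24$ over an algebraic closure of the fraction field of $R$. So our spanning families are bases over $R$, and they remain bases after any change of rings.
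\end{proof}

In the next two lemmas $\bar A$ is a quotient ring of $A$, and Markov traces are normalized by $t(1)=1$.

\begin{lemma}\label{five}
There is a Markov trace $t:H_4\to\bar A$ with arbitrarily prescribed values at $e$, $d_+$, $d_-$, $e\ell$ and $e\ell^{-1}$.
\end{lemma}

\begin{proof}
On the other basis elements put
\[
t(x^iy^jz^l)=\tau_i\tau_j\tau_l,\qquad t(ez^{\pm1})=\tau_{\pm1}t(e),\qquad t(w_+\bar z)=v^2\tau_2,\qquad t(w_-z)=u^2\tau_{-2}.
\]
This defines a trace, and $t(p_1q_2r_3)=\tau(p)\tau(q)\tau(r)$ for all $p,q,r\in C$. It remains to check that $t(bz^{\pm1})=\tau_{\pm1}t(b)$ for $b$ in the summands of \eqref{H3bis}. This is clear for $b\in U$ and $b=e$. For $b=w_+$ we have $t(w_+)=v\tau_2$, and $t(w_+z)=uv\tau_2$ by Lemma~\ref{conjug}(a). The case $b=w_-$ is symmetric.
\end{proof}

For $w\in H_3$ and $\theta\in C$, we write $w\rightsquigarrow\theta$ if there is an element $j=w-\sum p_1q_2r_1$ of $J$ with $\sum\tau(q)pr=\theta$. We call $j$ a \emph{witness}. Thus $\rho$ is a witness of $w_+\rightsquigarrow\Theta_+$. By \eqref{wx}, both $\rho x$ and $x\rho$ are witnesses of $w_-\rightsquigarrow\Theta_-$. Together with $yxy=xyx$, this gives $y^{\pm1}p_1y^{\pm1}\rightsquigarrow\Gamma_\pm(p)$, and so
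\begin{equation}\label{closure}
x^{\pm1}y^{\pm1}p_1y^{\pm1}\rightsquigarrow s^{\pm1}\Gamma_\pm(p)\qquad\text{for all }p\in C .
\end{equation}

\begin{lemma}\label{pairing}
Let $t:H_4\to\bar A$ be a Markov trace with $t(J)=0$.

\smallskip\noindent
{\rm a)} $t(J\circ U)=t(U\circ J)=0$.

\smallskip\noindent
{\rm b)} If $j$ and $j'$ are witnesses of $w\rightsquigarrow\theta$ and $w'\rightsquigarrow\theta'$, then $t(j\circ j')=t(w\circ w')-\tau(\theta\theta')$.

\smallskip\noindent
{\rm c)} If $t(J\circ J)=0$, then $t(p_1q_2\ell^i)=\lambda_i(p\odot q)$ for $i=-1,0,1$.
\end{lemma}

\begin{proof}
For $b\in H_3$ we have
\[
t(b\circ p_1q_2r_1)=t(b^\dagger p_2q_3r_2)=\tau(q)\,t\bigl(b\,(pr)_1\bigr).
\]
With \eqref{circ} this proves (a). It also shows that $t((w-j)\circ(w'-j'))=\tau(\theta\theta')$. Part (b) follows by expanding $w\circ w'$, since the mixed terms vanish by (a). Part (c) is clear for $i=0$. For $i=\pm1$ it follows from (b), \eqref{closure} and Lemma~\ref{conjug}(c).
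\end{proof}

\subsection{Four strings: $I_4=I'$}

\begin{proposition}
$I'\subset I_4$.
\end{proposition}

\begin{proof}
Let $t:H_4\to K_4\to A/I_4$ be the universal trace. It vanishes on $JH_4$, and in particular on $J\circ J$, because $J^\dagger=J$. Lemmas~\ref{conjug}(b) and~\ref{pairing}(b) give $uv=t(w_+\circ w_-)=\tau(\Theta_+\Theta_-)$ in $A/I_4$. For $i=-1,0,1$, the map $b\mapsto t(b\ell^i)$ factors through $\Tr K_3=S^2C/D$. By Lemma~\ref{pairing}(c) it is given there by $\lambda_i$. Hence $\lambda_i(D)\subset I_4$.
\end{proof}

\begin{proposition}
$I_4\subset I'$.
\end{proposition}

\begin{proof}
Let $\bar A=A/I'$. The maps $t_i:H_3\to\bar A$, $t_i(b)=\lambda_i(\pr b)$, are traces vanishing on $J$. By Lemma~\ref{five} there is a Markov trace $t:H_4\to\bar A$ with
\[
t(e\ell^i)=t_i(e)\quad(i=-1,0,1),\qquad t(d_\pm)=\tau(\Theta_\pm^2).
\]
It suffices to prove that $t(JH_4)=0$, because $t$ then induces a map $A/I_4\to A/I'$ sending $1$ to $1$.

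The traces $t$ and $t_0$ agree on the basis of $\Tr H_3$, so $t(J)=0$. By Lemma~\ref{pairing}(b),
\begin{align*}
t(\rho\circ\rho)&=t(d_+)-\tau(\Theta_+^2)=0,\\
t(\rho\circ x\rho)&=uv-\tau(\Theta_+\Theta_-)=0,\\
t(\rho x\circ x\rho)&=t(d_-)-\tau(\Theta_-^2)=0 .
\end{align*}
By \eqref{circ} this means that $t(\rho C_1\circ\rho)=0$. Now $H_3=U+\rho C_1$ by \eqref{H3}, so Lemma~\ref{pairing}(a) gives $t(H_3\circ\rho)=0$. Applying \eqref{circ} again, we get $t(H_3\circ\rho C_1)=0$. Therefore
\[
t(J\sh H_3)=t(J\circ H_3)=t(J\circ U)+t(J\circ\rho C_1)=0,
\]
and $t$ vanishes on $J\cdot H_3\sh(H_3)H_3$.

In particular Lemma~\ref{pairing}(c) applies. It shows that the traces $b\mapsto t(b\ell^{\pm1})$ and $t_{\pm1}$ agree on $S^2C$. They agree at $e$ by construction, so they are equal, and $t(J\ell^{\pm1})=0$. Lemma~\ref{bases}(a) completes the proof.
\end{proof}

\subsection{Adding a string: $I=I_4$}
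Here we prove Theorem~\ref{ext}, so $A$, $C$, $\tau$ are general and $(Q,t)$ is a Markov algebra on $n\ge4$ strings. The radical of the form $t(ab)$ is a two-sided ideal. Dividing by it, we may assume that \emph{the form is nondegenerate}, that is, $t(aQ)=0$ implies $a=0$.

Let $Q[i,j]$ be the subalgebra generated by $C_i,\dots,C_j$, which is $A\cdot1$ if $j<i$. Put
\[
P=Q[1,n-2],\qquad P'=Q[2,n-1].
\]
Conjugation by $\sigma_1\cdots\sigma_{n-1}$ gives an isomorphism $\sh:P\to P'$ with $\sh p_i=p_{i+1}$. By conjugation, (M1) also gives $C_{i+1}C_iC_{i+1}=C_iC_{i+1}C_i$ for all $i\le n-2$. Part (a) of the next lemma goes back to \cite{F} and uses only this equality.

\begin{lemma}\label{cosets}
{\rm a)} $Q[i,j]=Q[i,j-1]\,C_j\,Q[i,j-1]$, and $Q=P'C_1C_2\cdots C_{n-1}=C_{n-1}\cdots C_2C_1P'$.

\smallskip\noindent
{\rm b)} The form $t(ab)$ is nondegenerate on each $Q[1,j]$. There are linear maps $E_j:Q[1,j]\to Q[1,j-1]$ with $E_j(ap_jb)=\tau(p)ab$ for $a,b\in Q[1,j-1]$. They satisfy $t(E_j(w)c)=t(wc)$ for $c\in Q[1,j-1]$.
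\end{lemma}

\begin{proof}
a) By induction on $j-i$,
\[
C_jQ[i,j-1]C_j=Q[i,j-2]\,C_jC_{j-1}C_j\,Q[i,j-2]\subset Q[i,j-1]C_jQ[i,j-1].
\]
So the last module is a subalgebra, which proves the first formula. Symmetrically, $Q[i,j]=Q[i+1,j]C_iQ[i+1,j]$. The other two formulas follow by iterating this, since $C_i$ commutes with $Q[i+2,j]$.

b) By (a) and \eqref{markov}, an element of $Q[1,j-1]$ orthogonal to $Q[1,j-1]$ is orthogonal to $Q[1,j]$. Nondegeneracy follows by descending induction on $j$. If $w=\sum ap_jb$, then $\sum\tau(p)ab$ has the same pairing with $Q[1,j-1]$ as $w$. So it depends only on $w$.
\end{proof}

We write $E=E_{n-1}:Q\to P$. A \emph{rewriting} of a triple $p,q,r\in C$ is an equality
\begin{equation}\label{rew}
p_2q_1r_2=\sum p'_1q'_2r'_1
\end{equation}
in $Q$. It remains valid when the indices $1,2$ are replaced by $i,i+1$. Put $\langle p,q,r\rangle=\sum\tau(q')p'r'$. Then
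\[
\langle p,q,r\rangle_i=E_{i+1}(p_{i+1}q_ir_{i+1})\qquad(i\le n-2).
\]
Hence $\langle p,q,r\rangle_i\in Q$ is trilinear in $p,q,r$ and independent of the rewriting. By conjugation this is true for $i=n-1$ as well.

\begin{lemma}\label{gamma}
For $p,r\in C$ there is a homomorphism of $P$-bimodules $\Gamma_{p,r}:Q\to Q$ with $\Gamma_{p,r}(q_{n-1})=\langle p,q,r\rangle_{n-1}$. It satisfies
\begin{align}
t\bigl(\Gamma_{p,r}(a)\,b\bigr)&=t\bigl(a\,\Gamma_{r,p}(b)\bigr) &&\text{for }a,b\in Q,\label{adj}\\
\Gamma_{p,r}(\sh a)&=\sh E(p_{n-1}\,a\,r_{n-1}) &&\text{for }a\in P.\label{gsh}
\end{align}
\end{lemma}

\begin{proof}
Let $q,q',m,m'\in C$. As $C_1$ and $C_3$ commute,
\begin{align*}
t\bigl(m'_1\langle p,q,r\rangle_2\,m_1q'_2\bigr)&=t(m'_1\,p_3q_2r_3\,m_1q'_2)\\
&=t(m'_1q_2m_1\,r_3q'_2p_3)=t\bigl(m'_1q_2m_1\langle r,q',p\rangle_2\bigr).
\end{align*}
By nondegeneracy on $C_1$, the map $E_2$ takes the same value at $\langle p,q,r\rangle_2m_1q'_2$ and at $q_2m_1\langle r,q',p\rangle_2$. Shift the indices by $n-3$, and multiply on both sides by elements of $Q[1,n-3]$, which commute with $C_{n-1}$. By Lemma~\ref{cosets}(a) we obtain
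\[
E\bigl(\langle p,q,r\rangle_{n-1}\,c\,q'_{n-1}\bigr)=E\bigl(q_{n-1}\,c\,\langle r,q',p\rangle_{n-1}\bigr)\qquad\text{for all }c\in P .
\]
Consequently \eqref{adj} holds if $\Gamma_{p,r}(a)$ and $\Gamma_{r,p}(b)$ are computed from arbitrary expressions of $a$ and $b$ as elements of $PC_{n-1}P$. The right hand side of \eqref{adj} does not depend on the expression of $a$. By nondegeneracy, neither does $\Gamma_{p,r}(a)$.

Formula \eqref{gsh} is clear for $a=gq_{n-2}h$ with $g,h\in Q[1,n-3]$, and such elements span $P$.
\end{proof}

Let $V=Q\otimes_AC\otimes_AQ$. We denote pure tensors by $[a,p,b]$; this symbol is to become $ap_nb$. Define
\[
\epsilon[a,p,b]=\tau(p)\,ab\in Q,\qquad \bigl([a,p,b],[c,r,d]\bigr)=t\bigl(a\,\Gamma_{p,r}(bc)\,d\bigr).
\]
By \eqref{adj} this bilinear form on $V$ is symmetric. It satisfies $(aXb,Y)=(X,bYa)$ for $a,b\in Q$. So
\[
W=V/V^\perp
\]
is a $Q$-bimodule with a nondegenerate form. Let $p_n$ and $\mathbf 1$ be the classes of $[1,p,1]$ and $[1,1,1]$. Since $\Gamma_{p,r}$ is $P$-linear, $p_n$ commutes with $P$. Since $\Gamma_{1,r}=\tau(r)\,\mathrm{id}$, we have
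\begin{equation}\label{one}
(a\mathbf 1b,Y)=t\bigl(ab\,\epsilon(Y)\bigr),
\end{equation}
so $\mathbf 1$ commutes with $Q$.

Let $X=[a,p,b]$ and $Y=[c,r,d]$. Choose an expression $bc=\sum gq_{n-1}h$ with $g,h\in P$, and for each term choose a rewriting \eqref{rew} of $p,q,r$. Put
\[
X*Y=\sum\sum\,[\,a\,g\,p'_{n-1},\ q',\ r'_{n-1}\,h\,d\,]\in V .
\]
For all choices we have $t(\epsilon(X*Y))=(X,Y)$.

\begin{lemma}\label{triple}
$(X*Y,Z)=(X,Y*Z)$ for all pure tensors $X,Y,Z$, whatever choices are made on the two sides.
\end{lemma}

\begin{proof}
Let $X,Y$ and the choices for $X*Y$ be as above, and let $Z=[a',o,b']$. Let the choices for $Y*Z$ be
\[
da'=\sum\tilde g\,\tilde q_{n-1}\tilde h,\qquad r_2\tilde q_1o_2=\sum r''_1q''_2o''_1 .
\]
For each pair of terms write $h\tilde g=\sum l\,m_{n-2}\,l'$ with $l,l'\in Q[1,n-3]$ and $m\in C$. The elements $l,l'$ commute with $C_{n-1}$, and the maps $\Gamma$ are $P$-bilinear. So both sides of the asserted equality are sums, over the same index set, of terms $t(agl\cdot T\cdot l'\tilde hb')$. On the left and on the right we have respectively
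\[
T=\sum p'_{n-1}\,\Gamma_{q',o}(r'_{n-1}m_{n-2}\tilde q_{n-1})
\quad\text{and}\quad
T=\sum\Gamma_{p,q''}(q_{n-1}m_{n-2}r''_{n-1})\,o''_{n-1}.
\]
Since $n\ge4$, the arguments of $\Gamma$ lie in $P'$. By \eqref{gsh}, the two expressions are equal to
\[
\sh E(p_{n-1}q_{n-2}\,r_{n-1}m_{n-3}\,\tilde q_{n-2}o_{n-1})
\quad\text{and}\quad
\sh E(p_{n-1}q_{n-2}\,m_{n-3}r_{n-1}\,\tilde q_{n-2}o_{n-1}).
\]
These coincide because $r_{n-1}$ commutes with $m_{n-3}$.
\end{proof}

By the lemma, $(X*Y,Z)$ does not depend on any choices and is invariant under cyclic permutations of $X,Y,Z$. As a function of $Z$ it extends to a linear form on $W$. Hence it defines a trilinear form on $W$. By nondegeneracy, $*$ induces a bilinear product on $W$, independent of all choices, such that $(XY,Z)=(X,YZ)$.

For $a\in Q$, the definition gives
\begin{equation}\label{nuc}
(aX)Y=a(XY),\qquad (Xa)Y=X(aY),\qquad X(Ya)=(XY)a .
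\end{equation}
By \eqref{one} we have $(XY,\mathbf 1)=(X,Y)$, so $\mathbf 1$ is a two-sided unit. Finally, for \emph{every} rewriting \eqref{rew},
\begin{equation}\label{top}
p_nq_{n-1}r_n=\sum p'_{n-1}q'_nr'_{n-1}.
\end{equation}
No brackets are needed here, by \eqref{nuc}. In particular $p_nr_n=(pr)_n$.

\begin{lemma}\label{assoc}
The product on $W$ is associative.
\end{lemma}

\begin{proof}
\emph{Step 1. The submodule $W'$ spanned by the elements $ap_nb$ with $a,b\in P'$ is an associative subalgebra.}

Let $V'=P\otimes C\otimes P$. We have surjections
\[
\pi:V'\to Q,\quad [a,p,b]\mapsto ap_{n-1}b,\qquad\quad
\iota:V'\to W',\quad [a,p,b]\mapsto(\sh a)\,p_n\,(\sh b).
\]
For $X,Y\in V'$ there is $Z\in V'$ with
\begin{equation}\label{both}
\pi Z=\pi X\cdot\pi Y\qquad\text{and}\qquad\iota Z=\iota X\cdot\iota Y .
\end{equation}
Indeed, for $X=[a,p,b]$ and $Y=[c,r,d]$, write $bc=\sum gq_{n-2}h$ with $g,h\in Q[1,n-3]$, and take $Z=\sum\sum[agp'_{n-2},q',r'_{n-2}hd]$. It is thus enough to prove that $N=\iota(\ker\pi)$ is zero, for then $W'$ is a homomorphic image of the algebra $Q$.

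By \eqref{both}, $N$ is stable under multiplication by $W'$ on either side. By the invariance of the form, so is $N^\perp$. For $X\in V'$ and $c\in Q$, formula \eqref{one} gives $(c\mathbf 1,\iota X)=t(c\,\sh E(\pi X))$. Hence $Q\mathbf 1\subset N^\perp$.

By Lemma~\ref{cosets}(a), $W$ is spanned as a $P'$-bimodule by the elements $g\,p_{n-1}q_nr_{n-1}\,h$ with $g,h\in P$. We show that they lie in $N^\perp$. Write
\[
p_1q_2r_1=\sum\tilde p_2\tilde q_1\tilde r_2
\]
in $Q$. Choose arbitrary rewritings of all the terms on the right but one, and rewrite the last term as $p_1q_2r_1$ minus the other rewritings. Adding up the corresponding equalities \eqref{top}, we get $p_{n-1}q_nr_{n-1}=\sum\tilde p_n\tilde q_{n-1}\tilde r_n$. Therefore
\[
g\,p_{n-1}q_nr_{n-1}\,h=\sum\tilde p_n\,(g\tilde q_{n-1}h)\,\tilde r_n\ \in\ W'\bigl((Q\mathbf 1)W'\bigr)\subset N^\perp .
\]
Since $P'\mathbf 1\subset W'$, it follows that $N^\perp=W$. So $N=0$.

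\smallskip
\emph{Step 2. The general case.}
Let $\{X,Y,Z\}=(XY)Z-X(YZ)$. By \eqref{nuc}, elements of $Q$ can be moved between adjacent arguments of this expression and taken out at its two ends. Take $X,Y,Z$ and the notation of the proof of Lemma~\ref{triple}. As $P$ commutes with $p_n,r_n,o_n$, we obtain
\[
\{X,Y,Z\}=\sum agl\,\{\,p_nq_{n-1},\ r_nm_{n-2},\ \tilde q_{n-1}o_n\,\}\,l'\tilde hb' .
\]
Since $n-2\ge2$, the three arguments on the right lie in $W'$. Every term vanishes by Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext}]
The map $a\mapsto a\mathbf 1$ is a homomorphism from $Q$ to the associative algebra $W$. The element $s_n\in W$ is invertible and commutes with $P$. By \eqref{top} it satisfies the braid relation with $\sigma_{n-1}$. So $\sigma_n\mapsto s_n$ makes $W$ a quotient of $AB_{n+1}$, and (M1) is inherited from $Q$. Put $t'(X)=(X,\mathbf 1)$. Then $t'(XY)=(X,Y)$ is symmetric, and $t'(ap_n)=\tau(p)t(a)$ for $a\in Q$ by \eqref{one}. This gives (M2) and shows that the trace is preserved.
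\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Over the ring $A/I_4$, the algebra $K_4/I_4K_4$ with its universal trace is a Markov algebra on four strings: (M1) follows from \eqref{rho} and \eqref{H3}. Repeated use of Theorem~\ref{ext} gives, for every $n\ge4$, a Markov algebra on $n$ strings over $A/I_4$ which receives a homomorphism from $K_4$. The defining relations of $K_n$ hold in it, so it is a quotient of $K_n$. Hence $I_n\subset I_4$ for all $n$, and $I=I_4=I'$.
\end{proof}

\section{The Funar algebra}

\subsection{Arbitrary $\alpha$ and $\beta$}

\begin{proof}[Proof of Corollary~\ref{seven}]
Let $\rho$ be the left hand side of \eqref{funar} minus its right hand side. Collecting the terms with $y$, with $\bar y$ and without $y$, and using \eqref{cubic}, we find
\[
\rho\sim\bar xy^2+m_+(x)\,y+m_-(x)\,\bar y+m_0(x),\qquad \Theta_+=\Theta .
\]
In $C$ we have $sm_++\alpha=m_-^*$, $sm_--\beta s=m_+^*$ and $sm_0=m_0^*$. Hence $\Theta_-=\Theta^*$.

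Identify $S^2C$ with the module of quadratic forms in $X,Y,Z$, where these variables stand for $s,\bar s,1$. Then $\bar xy^2$ corresponds to $Y(\alpha X-\beta Z+Y)$, and the above expression gives $\pr\rho=G$. Its mirror image gives $\pr\rho^*=G'$.

By \eqref{cubic} and \eqref{wx} we have $x\rho=\rho x=\rho^*$; this is the passage from (2) to (3) in \cite{O}. The braid relations $\bar xyx=yx\bar y$ and $\bar x\bar yx=y\bar x\bar y$ show that $\rho^\dagger=\rho$, and likewise $(\rho^*)^\dagger=\rho^*$. So $y\rho=\rho y=\rho^*$ too. It follows that $J=\rho C_1$, which is spanned by $\rho\bar x$, $\rho$ and $\rho^*$. Thus $D=AG+AG'$.

The values of $\lambda_0$, $\lambda_1$, $\lambda_{-1}$ are $g_1,g_2,g_3^*$ at $G$, and $g_1^*,g_3,g_2^*$ at $G'$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{example}\label{zero}
Let $k=\Z$ and $\alpha=\beta=0$. Then $s^3=1$, $\Theta=-(s+3u+3v\bar s)$, $G=4(Y^2+XZ)$ and $G'=4(X^2+YZ)$. So $g_1=4(v^2+u)$, and modulo $g_1,g_1^*$ we have
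\begin{align*}
-g_0&=9u^3+9v^3+29uv+1\equiv u^3+v^3+13uv+1,\\
g_2&=4(15v^2+7u+28u^2v)\equiv80u,\\
g_3&=4(u^2-v-6uv^2)\equiv-32v .
\end{align*}
Hence $16u,16v\in I$. From $16g_0\in I$ we get $16\in I$, and then $4g_0\in I$ gives $4uv-4\in I$. Therefore
\[
I=(16,\ 4u^2+4v,\ 4v^2+4u,\ u^3+v^3+uv-3),
\]
the ideal on the right also containing $4uv-4$. This is the result obtained by computer in \cite[Corollary 2.5]{O}.
\end{example}

\subsection{The case $\beta=0$}
Let $2$ be invertible in $\kk$. Put $\alpha=-2a$, so that $A=\kk[a,u,v]$, and put
\[
S=A/I,\qquad \nu=1-3a^3,\qquad \eta_j=\tau(s^j\Theta).
\]
We have $\Theta=-(\theta_1s+\theta_0+\theta_{-1}\bar s)$ with
\[
\theta_1=4a^2u+4av+1,\qquad\theta_0=3u+8a^2v+4a,\qquad\theta_{-1}=2au+3v+4a^2,
\]
and
\[
G=4(Y^2+aXY+a^2X^2+XZ+3a^2YZ+aZ^2),\qquad G'-aG=4\nu(X^2+YZ).
\]
Applying $\lambda_0$ and $\lambda_1$ to the last form, we get
\begin{equation}\label{nu}
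\nu\,(u^2+v)\in I,\qquad \nu\phi\in I,\qquad\text{where }\phi=u^2\tau_6+\tau_2\eta_2 .
\end{equation}
The sequences $\tau_j$ and $\eta_j$ both satisfy the recurrence given by $s^3=-2as^2+1$. Also $g_1=v\tau_2-\eta_0$ and $g_1^*=u^2-\eta_1$. Wherever $g_1=g_1^*=0$, we thus have $\eta_0=v\tau_2$, $\eta_1=u^2$, and
\begin{align*}
g_0&=uv+\theta_1\eta_{-1}+\theta_0u(u+2a)+\theta_{-1}v^2,\\
g_2/4&=-(\theta_1\eta_3+\theta_0\eta_2+\theta_{-1}\eta_1)+au\eta_4+a^2u^2\tau_6+u\tau_2\tau_4+3a^2\tau_2\eta_2+a\tau_2^3 .
\end{align*}
We record the results of three substitutions, under each of which $g_1=g_1^*=0$.

\smallskip
(1) Let $R_1=\kk[a]$, with $u=-a$ and $v=-a^2$. Then $\eta_{-1}=-8a^6+10a^3-1$, $\tau_6=16a^6-16a^3+1$, and
\[
g_0=(a^3-1)(64a^6-17a^3+1),\qquad\phi=8a^5(a^3-1).
\]
So $R_1/(g_0,\phi)$ is the ring $S_1=\kk[a]/(a^3-1)$, which is free of rank $3$.

\smallskip
(2) Let $R_2=\kk[u^{\pm1}]$, with $v=-u^2$ and $2a=u+u^{-2}$. Put $c=u^3$ and $\kappa=(2c+1)(c^2-4c-1)$. Then
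\begin{gather*}
\eta_{-1}=-2c^2+4c-6-6c^{-1}-c^{-2},\qquad \tau_6=-c^{-3}(2c+1)(c^4+2c^3+4c^2+5c+1),\\
g_0=c^{-3}\kappa\,\bigl(c(c-1)^2+1\bigr),\qquad\phi=u^{-4}\kappa\,(c-1).
\end{gather*}
So $R_2/(g_0,\phi)$ is the ring $S_2=\kk[u]/(\kappa)$, which is free of rank $9$.

\smallskip
(3) Let $3a^3=1$, $\omega^2+\omega+1=0$, $u=a(\xi-1)$ and $v=a^2(\omega\xi-1)$, where $\xi$ is a variable. Put $\chi=(\xi-\omega)\bigl((3+\omega)\xi+2\omega\bigr)$. Then
\begin{gather*}
9\eta_{-1}=13-(6+8\omega)\xi+(2-10\omega)\xi^2,\qquad 9\tau_6=(4+4\omega)\xi-23,\\
27g_0=2\chi\,(13\xi+11\omega),\qquad 27g_2=8a\chi\,\bigl((9+10\omega)\xi+17\omega\bigr).
\end{gather*}

\smallskip
For $v=-u^2$ we have $g_1=4(u+a)(u^3-2au^2+1)$, and the last factor equals $\nu$ at $u=-a$. The Chinese remainder theorem gives
\begin{equation}\label{crt}
A[\nu^{-1}]/(u^2+v,\,g_1)=(R_1\times R_2)[\nu^{-1}].
\end{equation}
By \eqref{nu}, (1) and (2), the ring $S[\nu^{-1}]$ is therefore a quotient of $(S_1\times S_2)[\nu^{-1}]$.

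\begin{lemma}\label{bound}
If $\kk$ is a field of characteristic $0$ or $p>37$, then $S=S/(\nu)\times S[\nu^{-1}]$, and each factor has dimension at most $12$.
\end{lemma}

\begin{proof}
We may assume that $\kk$ is algebraically closed. The bound for $S[\nu^{-1}]$ has just been proved.

Fix one of the three roots $a$ of $\nu$, and write $u=a(\xi-1)$, $v=a^2(\zeta-1)$. Then $3g_1=4a(\xi^2+\xi\zeta+\zeta^2)$. So $g_1=0$ defines the two lines described in (3), one for each choice of $\omega$. At their common point $27g_0=-44\ne0$. Hence $S/(\nu)$ is the product of six rings, one for each pair $(a,\omega)$, and each is a quotient of $\kk[\xi]/(g_0,g_2)$.

The two linear factors beside $\chi$ in (3) have resultant $2\omega(61-55\omega)$. The norm of $61-55\omega$ is $10101=3\cdot7\cdot13\cdot37$, so these factors are coprime. Thus $(g_0,g_2)=(\chi)$ and $\dim S/(\nu)\le12$.

On such a line $u^2+v=a^2\xi(\xi-2+\omega)$. Neither root of this polynomial is a root of $\chi$, since $\chi(0)=-2\omega^2$, and $\chi(2-\omega)=2(1-\omega)(7+2\omega)$ has norm $4\cdot3\cdot39$. So $\nu$ and $u^2+v$ generate the unit ideal of $S$. Their product is zero by \eqref{nu}, and the decomposition follows.
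\end{proof}

\begin{proof}[Proof of Corollary~\ref{conj}]
We use two facts from \cite[Corollary 2.6(c)]{O}. Statement (a) holds for $5\le p<37$. For $\kk=\Q$, the polynomials $f_1,\dots,f_5$ form a Gr\"obner basis of $I$ for the lexicographic order with $v>u>\alpha$, so that $\dim S=24$.

a) The leading coefficients of the $f_i$ are units in $\Z[1/42]$. So $\Z[1/42][\alpha,u,v]/(f_1,\dots,f_5)$ is spanned by $24$ monomials. They are independent over $\Q$, so they form a basis. The seven generators of $I$ vanish in this ring, because they vanish after tensoring with $\Q$. Over $\F_p$ with $p>37$ we deduce that $I\subset(f_1,\dots,f_5)$, and that the larger ideal has codimension $24$. By Lemma~\ref{bound} the two ideals are equal.

b) For $\kk=\Q$ the bounds of Lemma~\ref{bound} are attained, so the generators of $I$ vanish in $S_1$ and $S_2$. For $\kk=\Z[1/2]$ the rings $S_1$ and $S_2$ are torsion free, so the generators vanish there too. Hence they vanish for $\kk=\Z/3^r\Z$. In this last case $\nu$ is a unit of $A$, and we conclude that $S=S_1\times S_2$, which is free of rank $12$.

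The polynomial $2u^4+\alpha u^3-\alpha^2u^2+2u-\alpha$ equals $g_1/2$ modulo $v+u^2$. By \eqref{crt}, it remains to show that $f_1,f_2,f_3$ generate the ideal $(a^3-1)$ of $R_1$ and the ideal $(\kappa)$ of $R_2$. Note that $\gamma_3=8\nu$ is a unit. In $R_1$ we have $f_3=2\gamma_3(1-a^3)$ and $\gamma_1=8(1-a^3)$. In $R_2$ we have $f_3=\gamma_3c^{-2}\kappa$ and
\[
\gamma_1=-c^{-2}(c-1)(c^2-4c-1),\quad\gamma_2=-c^{-2}(2c+1)(c^2+2c+2),\quad u-\alpha=u^{-2}(2c+1).
\]
In both rings, $f_3$ generates the required ideal and $f_1,f_2$ belong to it.
\end{proof}

\begin{remark}
Substitution (1) is the first pair of trace parameters in \cite{BF}, taken at $\beta=0$. The factor $64a^6-17a^3+1=(8\alpha^6+17\alpha^3+8)/8$ of $g_0$ is, up to a constant, the obstruction polynomial $H_{(\alpha,0)}$ found there. Its roots are excluded by \eqref{nu}, that is, by the conditions $\lambda_1(D)\subset I$.
\end{remark}

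\end{document}
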